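\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Thin}{{\rm Thin}}
\newcommand{\qedref}[1]{$\square_{\ref{#1}}$}

\title{The independence number at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\mathfrak{i}_\mu=2^\mu$ for every strong limit singular cardinal $\mu$, regardless of its cofinality.
The strong limit assumption cannot be omitted: starting from a supercompact cardinal we force $\mathfrak{i}_{\aleph_\omega}<2^{\aleph_\omega}$.
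\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Hausdorff, every infinite cardinal $\kappa$ carries an independent family of size $2^\kappa$.
A maximal independent family may be smaller, and the independence number measures how small it can be.

\begin{definition}
\label{defind} The independence number. \newline
Suppose that $\kappa$ is an infinite cardinal and $\mathcal{A}\subseteq\mathcal{P}(\kappa)$.
\begin{enumerate}
\item [$(\aleph)$] A combination of $\mathcal{A}$ is a set $\bigcap\Gamma-\bigcup\Delta$, where $\Gamma,\Delta$ are disjoint finite subfamilies of $\mathcal{A}$ and $\bigcap\varnothing=\kappa$.
\item [$(\beth)$] $\mathcal{A}$ is independent iff all its combinations have size $\kappa$.
\item [$(\gimel)$] $\mathfrak{i}_\kappa$ is the least cardinality of an independent family over $\kappa$ which is maximal under inclusion.
\end{enumerate}
\end{definition}

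Say that $X$ \emph{splits} $B$ iff $|B\cap X|=|B-X|=\kappa$.
An independent family is maximal exactly when no set splits all its combinations.
Any $\kappa$ sets of size $\kappa$ are split by a single set: list each of them $\kappa$ times, pick two new points at every step, and keep one of the two.
Hence $\kappa<\mathfrak{i}_\kappa\leq 2^\kappa$.

The basic problem is to find the cardinals at which $\mathfrak{i}_\kappa<2^\kappa$ is possible.
At $\aleph_0$ it is possible, and Shelah \cite{ShIU} even obtained $\mathfrak{i}<\mathfrak{u}$.
For regular uncountable cardinals the problem was studied by Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM} and by Fischer and Montoya \cite{FM}.
Eskew and Fischer \cite{EF} deal with infinite Boolean combinations.
This paper concerns singular cardinals.
We shall prove that if $\mu$ is a strong limit singular cardinal then $\mathfrak{i}_\mu=2^\mu$, and in fact $\mathfrak{i}_\kappa\geq 2^\mu$ for every $\kappa\geq\mu$.
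On the other hand, $\mathfrak{i}_\mu<2^\mu$ is consistent at singular cardinals which are not strong limit, both of countable and of uncountable cofinality.

The closest earlier work is by Garti, Gitik and Shelah.
Theorem 2.8 in the December 2018 version of \cite{GGS} states that $\mathfrak{d}_\mu\leq\mathfrak{i}_\mu$ whenever $\mu>\cf(\mu)=\omega$.
Shelah \cite{ShD} proved that $\mathfrak{d}_\mu=2^\mu$ at strong limit singular cardinals, so these two statements together give $\mathfrak{i}_\mu=2^\mu$ when the cofinality is countable.
We do not follow this route.
It says nothing about uncountable cofinality, and Corollary \ref{coralephomega} below shows that $\mathfrak{d}_\mu\leq\mathfrak{i}_\mu$ can fail at $\aleph_\omega$ if one makes no assumption on cardinal arithmetic.
For strong limit $\mu$ the inequality is true, as a consequence of our theorem.

The other classical lower bound on the independence number is the reaping number, and here it is of no help.
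Indeed, $\mathfrak{r}_\mu\leq\mathfrak{u}_\mu$, and $\mathfrak{u}_\mu<2^\mu$ is consistent at a strong limit singular cardinal.
This was proved by Garti and Shelah \cite{GS}, then at $\aleph_\omega$ in \cite{GGS}, and then at all singular cardinals simultaneously by Benhamou and Jirattikansakul \cite{BJ}.
So the combinations cannot be split merely because there are few of them.
We must use the fact that an independent family supplies many functions into the reals, any two of which differ almost everywhere.

The second section does this by a dichotomy.
If there are long sequences of positive sets in which every point occurs only a few times, then each point has few requirements to meet and we can meet them directly.
If there are none, then the functions into the reals are forced to collide in a controlled way, and we color each point according to its first collision.
The forcing construction occupies the third section.
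It rests on an argument of Raghavan and Shelah \cite{RS} for the ultrafilter number.
The fourth section lists some questions.

For $A,B\subseteq\kappa$ we write $A\subseteq^*B$ iff $|A-B|<\kappa$.
The set of finite partial functions from $I$ into $2$ is ${\rm Fn}(I,2)$.
The dominating number $\mathfrak{d}_\kappa$ is the least size of a family $\mathcal{F}\subseteq{}^\kappa\kappa$ such that every $g\in{}^\kappa\kappa$ exceeds some $f\in\mathcal{F}$ at fewer than $\kappa$ points.
The second section requires only elementary cardinal arithmetic and the countable chain condition of ${\rm Fn}(I,2)$.

\section{Fans, thin sequences and collisions}

Let $\mathcal{A}=\{A_\xi:\xi\in\lambda\}$ be an independent family over $\kappa$, listed without repetitions.
For $p\in{\rm Fn}(\lambda,2)$ let
$$
[p]=\{\alpha\in\kappa:\forall\xi\in\dom(p)\ (\alpha\in A_\xi\Leftrightarrow p(\xi)=1)\}.
$$
We say that $p$ \emph{decides} $X$ iff $[p]\subseteq^*X$ or $[p]\subseteq^*\kappa-X$.
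The family is \emph{densely maximal} iff for every $X\subseteq\kappa$ and every $p$, some $q\supseteq p$ decides $X$.
The following reduction is well known.
It goes back to Hewitt \cite{He} in topological terms, and to Goldstern and Shelah \cite{GoSh} for independent families.

\begin{claim}
\label{clmdense} If $\kappa$ carries a maximal independent family of size $\lambda$, then it carries a densely maximal one of size $\lambda$.
\end{claim}

\par\noindent\emph{Proof}. \newline
Call $p$ bad iff some set $X_p$ splits $[q]$ for every $q\supseteq p$.
Suppose that the bad conditions are dense, and let $M$ be a maximal antichain of bad conditions.
The sets $[p]$ for $p\in M$ are pairwise disjoint.
Put $X=\bigcup_{p\in M}(X_p\cap[p])$.
Every condition $r$ has a common extension $q$ with some $p\in M$, and then $X\cap[q]=X_p\cap[q]$.
Thus $X$ splits every $[r]$, contradicting maximality.

Consequently, some $p$ has no bad extension.
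The sets $A_\xi\cap[p]$ for $\xi\in\lambda-\dom(p)$ form a densely maximal independent family over $[p]$, which is a set of size $\kappa$.

\hfill \qedref{clmdense}

Until the end of the proof of Theorem \ref{thmmain} we fix the following objects:
\begin{enumerate}
\item [$(a)$] A strong limit cardinal $\mu>\cf(\mu)=\sigma$.
\item [$(b)$] An increasing sequence $(\mu_i:i\in\sigma)$ of infinite cardinals with limit $\mu$, and its product $\Pi=\prod_{i\in\sigma}\mu_i$.
\item [$(c)$] A cardinal $\kappa\geq\mu$ and a densely maximal independent family $\{A_\xi:\xi\in\lambda\}$ over $\kappa$.
\end{enumerate}
Notice that $|\Pi|=\mu^\sigma=2^\mu$ and $\lambda\geq\kappa^+\geq\mu^+$.

A set $X\subseteq\kappa$ is \emph{positive} iff $[p]\subseteq^*X$ for some $p$, and \emph{null} otherwise.
An \emph{antichain} of sets is a family of positive sets whose pairwise intersections are null.
For $\xi\in\mu^+$ define $r_\xi:\kappa\rightarrow\mathcal{P}(\omega)$ by
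$$
r_\xi(\alpha)=\{n\in\omega:\alpha\in A_{\omega\cdot\xi+n}\}.
$$

\begin{claim}
\label{clmnull} In the above setting:
\begin{enumerate}
\item [$(\aleph)$] The null sets form an ideal.
\item [$(\beth)$] In any uncountable sequence of positive sets there are two terms with positive intersection. In particular, antichains are countable.
\item [$(\gimel)$] If $\xi<\eta<\mu^+$ then $\{\alpha\in\kappa:r_\xi(\alpha)=r_\eta(\alpha)\}$ is null.
\end{enumerate}
\end{claim}

\par\noindent\emph{Proof}. \newline
For $(\aleph)$, suppose that $[p]\subseteq^*X\cup Y$ and let $q\supseteq p$ decide $X$.
Then $[q]\subseteq^*X$ or $[q]\subseteq^*Y$.
Part $(\beth)$ follows from the countable chain condition of ${\rm Fn}(\lambda,2)$.
For $(\gimel)$, given $p$ choose $n$ so that neither $\omega\cdot\xi+n$ nor $\omega\cdot\eta+n$ is in $\dom(p)$, and extend $p$ to $q$ by giving these two ordinals different values.
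The functions $r_\xi$ and $r_\eta$ differ at every point of $[q]$.

\hfill \qedref{clmnull}

We emphasize that a countable union of null sets may be positive.
The assumption $\lambda<2^\mu$ will enter only through the next definition and lemma.

\begin{definition}
\label{deffan} Fans. \newline
Let $\theta$ be a cardinal and $i\in\sigma$.
A $\theta$-fan at level $i$ is a set $F\subseteq\Pi$ of size $\theta$ whose members have the same restriction to $i$ and pairwise distinct values at $i$.
The common restriction is called the stem of $F$.
\end{definition}

\begin{lemma}
\label{lemfan} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\lambda<2^\mu$.
\item [$(\beth)$] $Q$ is positive and $\theta<\mu$ is an infinite cardinal.
\item [$(\gimel)$] $X_x\subseteq\kappa$ for every $x\in\Pi$.
\end{enumerate}
Then there are a condition $p$, a level $i\in\sigma-\dom(p)$ and a $\theta$-fan $F$ at level $i$ such that:
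\begin{enumerate}
\item [$(a)$] $[p]\subseteq^*Q$.
\item [$(b)$] Either $[p]\subseteq^*\bigcap_{x\in F}X_x$ or $[p]\subseteq^*\kappa-\bigcup_{x\in F}X_x$.
\end{enumerate}
\end{lemma}

\par\noindent\emph{Proof}. \newline
For each $x\in\Pi$ choose $p_x$ which decides $X_x$ and satisfies $[p_x]\subseteq^*Q$.
If $[p_x]\subseteq^*X_x$ let $\varepsilon_x=1$ and $W_x=[p_x]-X_x$.
Otherwise let $\varepsilon_x=0$ and $W_x=[p_x]\cap X_x$.
In both cases $|W_x|<\kappa$.
The triple $(p_x,\varepsilon_x,|W_x|)$ takes at most $\lambda$ values, and $|\Pi|>\lambda>\mu$.
Hence it has a constant value $(p,\varepsilon,\tau)$ on some $K\subseteq\Pi$ with $|K|>\mu$.

Choose $j\in\sigma$ so that $\dom(p)\cap\sigma\subseteq j$.
Suppose that $K$ contains no $\theta$-fan at any level $i\geq j$.
Then for every such $i$ and every $t$ we can fix an injection of $\{x(i):x\in K,\ x\upharpoonright i=t\}$ into $\theta$.
Using these injections, each $x\in K$ is recovered by recursion from $x\upharpoonright j$ and a function from $\sigma$ into $\theta$.
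It follows that $|K|\leq\mu_j^\sigma\cdot\theta^\sigma<\mu$, which is false.

So let $F\subseteq K$ be a $\theta$-fan at a level $i\geq j$.
The set $\bigcup_{x\in F}W_x$ has size at most $\theta\cdot\tau<\kappa$, and this gives $(b)$.

\hfill \qedref{lemfan}

We shall construct sets $X_x$ for which the conclusion of the lemma fails.
There are two constructions, and the following concept tells us which one to use.
It is a version for positive sets of Keisler's regularity of ultrafilters \cite{Ke}.
For a recent use of regularity in bounding the ultrafilter number at a singular cardinal, see Wu \cite{Wu}.

\begin{definition}
\label{defthin} Thin sequences. \newline
Let $\chi$ and $\theta$ be infinite cardinals.
\begin{enumerate}
\item [$(\aleph)$] A sequence $(Y_\zeta:\zeta\in\theta)$ of subsets of $\kappa$ is $\chi$-thin iff $|\{\zeta:\alpha\in Y_\zeta\}|\leq\chi$ for every $\alpha\in\kappa$.
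\item [$(\beth)$] $\Thin(Q,\chi,\theta)$ says that there is a $\chi$-thin sequence of length $\theta$ whose terms are positive subsets of $Q$.
\end{enumerate}
\end{definition}

Observe that if $\Thin(Q,\chi,\theta)$ fails then it fails for every subset of $Q$.
If thin sequences exist everywhere below $Q$, we can improve their terms from positive to almost everything.

\begin{lemma}
\label{lemthin} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $Q$ is positive and $\sigma\leq\chi<\mu$.
\item [$(\beth)$] $\Thin(P,\chi,\theta)$ holds for every positive $P\subseteq Q$ and every infinite $\theta<\mu$.
\end{enumerate}
Then there is a $\chi$-thin sequence $(Y_\zeta:\zeta\in\mu)$ such that $Q-Y_\zeta$ is null for every $\zeta\in\mu$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
It suffices to find such a sequence of length $\theta$ for each regular uncountable $\theta<\mu$.
Indeed, we can concatenate $\sigma$ of these sequences, and the result is $\chi$-thin since $\sigma\leq\chi$.
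Fix $\theta$.
Call a positive set $P\subseteq Q$ good iff there is a $\chi$-thin sequence $(Y_\zeta:\zeta\in\theta)$ such that every $P-Y_\zeta$ is null.
We must show that $Q$ is good.

We show first that every positive $P'\subseteq Q$ has a good subset.
Let $(Y_\zeta:\zeta\in\theta)$ witness $\Thin(P',\chi,\theta)$.
Call a positive set $S\subseteq P'$ bounded iff $S\cap Y_\zeta$ is null for all large enough $\zeta\in\theta$.
Take a maximal antichain of bounded sets.
It is countable, so for some $\zeta_*\in\theta$ the set $P=Y_{\zeta_*}$ has null intersection with all its members.
By maximality, $P$ has no bounded subset.

Given $\gamma\in\theta$, take a maximal antichain among the positive sets which are contained in $P\cap Y_\zeta$ for some $\zeta\geq\gamma$.
By countability, there is $\gamma'\in(\gamma,\theta)$ such that all its members are contained in $U=\bigcup_{\gamma\leq\zeta<\gamma'}Y_\zeta$.
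If $P-U$ were positive then, not being bounded, it would have positive intersection with some $Y_\zeta$ where $\zeta\geq\gamma$.
This intersection could be added to the antichain.
Hence $P-U$ is null.
Repeating this, we obtain $\theta$ pairwise disjoint intervals $[\gamma,\gamma')$.
The corresponding sets $U$ form a $\chi$-thin sequence, so $P$ is good.

Now let $\mathcal{M}$ be a maximal antichain of good sets, and let $(Y^P_\zeta:\zeta\in\theta)$ be a witness for each $P\in\mathcal{M}$.
Put $Y^*_\zeta=\bigcup_{P\in\mathcal{M}}Y^P_\zeta$.
This sequence is $\chi$-thin because $\mathcal{M}$ is countable.
The set $Q-Y^*_\zeta$ has null intersection with every member of $\mathcal{M}$, so it has no good subset.
Therefore it is null.

\hfill \qedref{lemthin}

The next lemma is the heart of the matter.
From two failures of thinness it produces $\mu$ null sets, such that few of them still have a null union while any $\theta$ of them cover almost everything.
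The second half of the proof uses an end-homogeneous sequence, in the manner of Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}
\label{lemcollide} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $Q$ is positive and $\rho,\theta<\mu$ are infinite cardinals.
\item [$(\beth)$] $\Thin(Q,\sigma,\rho)$ fails.
\item [$(\gimel)$] $\Thin(Q,2^\rho,\theta)$ fails.
\end{enumerate}
Then there is a sequence $(Z_\xi:\xi\in\mu)$ of subsets of $Q$ such that:
\begin{enumerate}
\item [$(a)$] If $E\subseteq\mu$ is bounded in $\mu$ and $|E|\leq\sigma$ then $\bigcup_{\xi\in E}Z_\xi$ is null.
\item [$(b)$] If $E\subseteq\mu$ and $|E|=\theta$ then $Q-\bigcup_{\xi\in E}Z_\xi$ is null.
\end{enumerate}
\end{lemma}

\par\noindent\emph{Proof}. \newline
Let $R={}^\rho\mathcal{P}(\omega)$, so $|R|=2^\rho$, and let $\mathcal{Y}$ be the set of all functions from $\kappa$ into $R$.
For $S\subseteq\mathcal{Y}$ and $y\in\mathcal{Y}$ define the collision set
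$$
Z(S,y)=\{\alpha\in Q:\exists y'\in S\ (y'(\alpha)=y(\alpha))\}.
$$
Say that $S$ \emph{covers} $y$ iff $Q-Z(S,y)$ is null.
The \emph{type} of $y$ over $T\subseteq\mathcal{Y}$ is the collection of all $S\subseteq T$ which cover $y$.

By induction on $i\in\sigma$ we choose an increasing sequence of sets $\mathcal{Y}_i\subseteq\mathcal{Y}$, each of size less than $\mu$, so that:
\begin{enumerate}
\item [$(\ast)$] If $T\subseteq\mathcal{Y}_i$, $|T|\leq\mu_i$ and $y\in\mathcal{Y}$, then some member of $\mathcal{Y}_i$ has the same type over $T$ as $y$.
\end{enumerate}
To see that this is possible, let $\tau=2^{\mu_i}+|\bigcup_{j<i}\mathcal{Y}_j|$, so $2^\tau<\mu$.
A set of size at most $2^\tau$ has at most $2^\tau$ subsets of size at most $\mu_i$, and over each of them there are at most $2^\tau$ types.
Hence we can start from $\bigcup_{j<i}\mathcal{Y}_j$ and close off in $\mu_i^+$ steps, keeping the size at most $2^\tau$.
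Let $\mathcal{S}=\bigcup_{i\in\sigma}[\mathcal{Y}_i]^{\leq\sigma}$, and notice that $|\mathcal{S}|\leq\mu$.
We claim that:
\begin{enumerate}
\item [$(\ast\ast)$] There is $y^*\in\mathcal{Y}$ such that $Z(S,y^*)$ is null for every $S\in\mathcal{S}$.
\end{enumerate}

Suppose not.
For $e:\rho\rightarrow\mu^+$ define $y^e\in\mathcal{Y}$ by $y^e(\alpha)=(r_{e(\zeta)}(\alpha):\zeta\in\rho)$, and choose $S_e\in\mathcal{S}$ so that $Z(S_e,y^e)$ is positive.
For $S\in\mathcal{S}$, $\zeta\in\rho$ and $t:\zeta\rightarrow\mu^+$ let
$$
N(S,t)=\{e(\zeta):e\in{}^\rho\mu^+,\ e\upharpoonright\zeta=t,\ S_e=S\}.
$$
Define $d:\rho\rightarrow\mu^+$ by recursion, choosing $d(\zeta)$ outside all those sets $N(S,d\upharpoonright\zeta)$ which are countable.
At each step at most $\mu$ ordinals are excluded.
Put $S=S_d$.
For every $\zeta\in\rho$ we have $d(\zeta)\in N(S,d\upharpoonright\zeta)$, so this set is uncountable.

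For $\zeta\in\rho$ let $Y_\zeta$ be the set of all $\alpha\in Q$ for which there are $y,y'\in S$ such that $\zeta$ is the first place where the sequences $y(\alpha)$ and $y'(\alpha)$ differ.
Since $|S|\leq\sigma$, the sequence $(Y_\zeta:\zeta\in\rho)$ is $\sigma$-thin.
Fix $\zeta\in\rho$.
There are uncountably many functions $e$ which extend $d\upharpoonright\zeta$, satisfy $S_e=S$, and take pairwise distinct values at $\zeta$.
By Claim \ref{clmnull}$(\beth)$, for two of them, say $e$ and $e'$, the set $Z(S,y^e)\cap Z(S,y^{e'})$ is positive.
By the other two parts of that claim, so is
$$
P=\{\alpha\in Z(S,y^e)\cap Z(S,y^{e'}):r_{e(\zeta)}(\alpha)\neq r_{e'(\zeta)}(\alpha)\}.
$$
If $\alpha\in P$ then $y^e(\alpha)$ and $y^{e'}(\alpha)$ both belong to $\{y(\alpha):y\in S\}$, and they first differ at $\zeta$.
Thus $P\subseteq Y_\zeta$.
We conclude that every $Y_\zeta$ is positive, contrary to assumption $(\beth)$ of the lemma.
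This proves $(\ast\ast)$.

Fix $y^*$ as in $(\ast\ast)$.
We choose $y_\xi$ by induction on $\xi\in\mu$.
If $i$ is least such that $\xi<\mu_i$, use $(\ast)$ to find $y_\xi\in\mathcal{Y}_i$ which has the same type as $y^*$ over $\{y_\eta:\eta<\xi\}$.
Define
$$
Z_\xi=\{\alpha\in Q:y_\xi(\alpha)=y^*(\alpha)\}.
$$
For $E\subseteq\mu$ write $S(E)=\{y_\xi:\xi\in E\}$, so $\bigcup_{\xi\in E}Z_\xi=Z(S(E),y^*)$.
If $E$ is bounded and $|E|\leq\sigma$ then $S(E)\in\mathcal{S}$, and $(a)$ follows.

For $(b)$, suppose that $|E|=\theta$ and $S(E)$ does not cover $y^*$.
For each $\xi\in E$ the smaller set $S(E\cap\xi)$ does not cover $y^*$ either.
By the equality of types it does not cover $y_\xi$, so the set
$$
P_\xi=Q-Z(S(E\cap\xi),y_\xi)
$$
is positive.
If $\eta<\xi$ are in $E$ and $\alpha\in P_\xi$ then $y_\eta(\alpha)\neq y_\xi(\alpha)$.
Hence, for every $\alpha$, the map $\xi\mapsto y_\xi(\alpha)$ is an injection of $\{\xi\in E:\alpha\in P_\xi\}$ into $R$.
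The sequence $(P_\xi:\xi\in E)$ is therefore $2^\rho$-thin, contrary to assumption $(\gimel)$.

\hfill \qedref{lemcollide}

We are ready for the main result.

\begin{theorem}
\label{thmmain} Let $\mu$ be a strong limit singular cardinal. \newline
Then $\mathfrak{i}_\kappa\geq 2^\mu$ for every cardinal $\kappa\geq\mu$.
In particular, $\mathfrak{i}_\mu=2^\mu$.
\end{theorem}

\par\noindent\emph{Proof}. \newline
Suppose that $\lambda=\mathfrak{i}_\kappa<2^\mu$.
By Claim \ref{clmdense} we may work in the setting fixed above.
We distinguish two cases.

\medskip
\noindent\emph{Case 1}: There are $Q$ and $\chi$ which satisfy the assumptions of Lemma \ref{lemthin}.

A \emph{task} is a pair $(t,E)$ such that $t\in\prod_{j<i}\mu_j$ and $E\in[\mu_i]^{\chi^+}$ for some $i\in\sigma$.
Since $\mu$ is a strong limit, there are at most $\mu$ tasks.
By Lemma \ref{lemthin} we can attach a set $Y_{t,E}$ to each task so that $Q-Y_{t,E}$ is null, and so that for every $\alpha\in\kappa$ the set $\mathcal{T}_\alpha=\{(t,E):\alpha\in Y_{t,E}\}$ has size at most $\chi$.

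Fix $\alpha\in\kappa$.
Going along a well-ordering of $\mathcal{T}_\alpha\times 2$, choose for each $(t,E)\in\mathcal{T}_\alpha$ and $\varepsilon\in 2$ a sequence $s^\varepsilon_\alpha(t,E)$ of the form $t^\frown\langle\xi\rangle$ with $\xi\in E$.
We require that it differs from all the sequences chosen earlier, and that it is not an initial segment of $t'$ for any $(t',E')\in\mathcal{T}_\alpha$.
Each earlier choice and each $t'$ rules out at most one $\xi$, so the choice is possible.
The chosen sequences are pairwise incomparable, since a proper initial segment of $t'^\frown\langle\xi'\rangle$ is an initial segment of $t'$.
For $x\in\Pi$ define
$$
X_x=\{\alpha\in\kappa:\exists(t,E)\in\mathcal{T}_\alpha\ (s^1_\alpha(t,E)\subseteq x)\}.
$$

Apply Lemma \ref{lemfan} with $\theta=\chi^+$ to obtain $p,i$ and $F$.
Let $t$ be the stem of $F$ and $E=\{x(i):x\in F\}$, so $(t,E)$ is a task.
If $\alpha\in Y_{t,E}$ then some $x\in F$ extends $s^1_\alpha(t,E)$ and some $x'\in F$ extends $s^0_\alpha(t,E)$.
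Thus $\alpha\in X_x$, and by incomparability $\alpha\notin X_{x'}$.
Both alternatives in Lemma \ref{lemfan}$(b)$ now give $|[p]\cap Y_{t,E}|<\kappa$.
Hence $[p]\subseteq^*Q-Y_{t,E}$, which is impossible as this set is null.

\medskip
\noindent\emph{Case 2}: There are no such $Q$ and $\chi$.

Using the case assumption with the set $\kappa$ and the cardinal $\sigma$, we find a positive set $P$ and an infinite $\rho<\mu$ such that $\Thin(P,\sigma,\rho)$ fails.
Necessarily $\rho>\sigma$, since a constant sequence of length at most $\sigma$ is $\sigma$-thin.
Using the assumption again with $P$ and $2^\rho$, we find a positive $Q\subseteq P$ and an infinite $\theta<\mu$ such that $\Thin(Q,2^\rho,\theta)$ fails.
Let $(Z_\xi:\xi\in\mu)$ be given by Lemma \ref{lemcollide}.

For $x\in\Pi$ and $\alpha\in\kappa$ let $i(x,\alpha)$ be the first $i\in\sigma$ such that $\alpha\in Z_{x(i)}$, if there is one.
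Recall that $\sigma\subseteq\lambda$, so $A_i$ is a member of our independent family for every $i\in\sigma$.
Define
$$
X_x=\{\alpha\in\kappa:i(x,\alpha)\text{ is defined and }\alpha\in A_{i(x,\alpha)}\}.
$$
Apply Lemma \ref{lemfan} to obtain $p$, a level $i\notin\dom(p)$ and a $\theta$-fan $F$ at level $i$ with stem $t$.
By the two conclusions of Lemma \ref{lemcollide}, the set
$$
N=\bigcup_{j<i}Z_{t(j)}\ \cup\ \Big(Q-\bigcup_{x\in F}Z_{x(i)}\Big)
$$
is null.
If $\alpha\in Q-N$ then $i(x,\alpha)=i$ for some $x\in F$, and for this $x$ we have $\alpha\in X_x\Leftrightarrow\alpha\in A_i$.

If $[p]\subseteq^*\bigcap_{x\in F}X_x$ let $q=p\cup\{\langle i,0\rangle\}$.
If $[p]\subseteq^*\kappa-\bigcup_{x\in F}X_x$ let $q=p\cup\{\langle i,1\rangle\}$.
In each case, every point of $([q]\cap Q)-N$ is an exception to the relevant almost inclusion, so there are fewer than $\kappa$ such points.
Since $[q]\subseteq^*Q$ we get $[q]\subseteq^*N$, a contradiction.

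\hfill \qedref{thmmain}

Shelah's inequality $\mathfrak{i}<\mathfrak{u}$ therefore has no analogue at a strong limit singular cardinal.
The opposite inequality can hold at all of them.
From large cardinals, Benhamou and Jirattikansakul \cite{BJ} constructed a model in which $2^\theta=\theta^+$ for every regular $\theta$ and $\mathfrak{u}_\mu<2^\mu$ for every singular $\mu$.
All the singular cardinals of this model are strong limits, so we obtain:

\begin{corollary}
\label{corglobal} Relative to large cardinals, it is consistent that $\mathfrak{u}_\mu<\mathfrak{i}_\mu$ for every singular cardinal $\mu$.
\end{corollary}

\hfill \qedref{corglobal}

The theorem also has a topological form.
A space is called resolvable iff it has two disjoint dense subsets.

\begin{corollary}
\label{corcube} Let $\mu$ be a strong limit singular cardinal and let $\mu\leq\lambda<2^\mu$. \newline
Then every dense subspace $D$ of the Cantor cube ${}^\lambda 2$ is resolvable.
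\end{corollary}

\par\noindent\emph{Proof}. \newline
For $p\in{\rm Fn}(\lambda,2)$ let $D_p=\{x\in D:p\subseteq x\}$.
It is enough to show that $D_q$ is resolvable for a dense set of conditions $q$, since we can then take unions over a maximal antichain.
Given $p$, choose $q\supseteq p$ for which $\kappa=|D_q|$ is minimal.
The sets $\{x\in D_q:x(\xi)=1\}$ for $\xi\in\lambda-\dom(q)$ form an independent family of size $\lambda$ over $D_q$.
Hence $2^\kappa\geq\lambda\geq\mu$, and so $\kappa\geq\mu$.
By Theorem \ref{thmmain} this family is not maximal.
A set which splits all its combinations is dense in $D_q$, and so is its complement.

\hfill \qedref{corcube}

\section{A small independence number}

We turn to singular cardinals which are not strong limits.
An ultrafilter $\mathscr{U}$ is $\theta$-decomposable iff some function maps it to a uniform ultrafilter over $\theta$, and $\theta$-indecomposable otherwise.
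Thus $\mathscr{U}$ is $\aleph_1$-indecomposable iff every function into $\omega_1$ is bounded on some member of $\mathscr{U}$.

Raghavan and Shelah \cite{RS} used such ultrafilters, together with a singular number of Cohen reals, to make the ultrafilter number small.
We use their forcing and their counting of names, in the form presented by Usuba \cite{Us}.
The additional step is to build the members of the ultrafilter into an independent family.

\begin{theorem}
\label{thmsmall} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\kappa>\aleph_1$ and $\mathscr{U}$ is a uniform $\aleph_1$-indecomposable ultrafilter over $\kappa$.
\item [$(\beth)$] $\nu>\kappa$ is a strong limit cardinal of cofinality $\omega_1$.
\end{enumerate}
Then adding $\nu$ Cohen reals forces $\mathfrak{i}_\kappa=\nu<2^\kappa$.
\end{theorem}

\par\noindent\emph{Proof}. \newline
Let $c:\nu\times\kappa\rightarrow 2$ be generic for ${\rm Fn}(\nu\times\kappa,2)$.
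For $\xi\in\nu$ let $C_\xi=\{\alpha\in\kappa:c(\xi,\alpha)=1\}$, and for $S\subseteq\nu$ in $V$ let $V^S=V[c\upharpoonright(S\times\kappa)]$.
We work in $V[c]$, where $2^\kappa=(2^{\aleph_0})^\kappa\geq\nu^{\aleph_1}>\nu$.

Let $J$ be the ideal of those subsets of $\kappa$ which are disjoint from some member of $\mathscr{U}$.
By the countable chain condition, a set of size less than $\kappa$ is covered by a ground model set of size less than $\kappa$, and hence it belongs to $J$.
We claim that $|\mathcal{P}(\kappa)/J|\leq\nu$.
Given $X\subseteq\kappa$, fix a nice name for it.
For each $\alpha\in\kappa$ the antichain attached to $\alpha$ is countable, so it is contained in ${\rm Fn}(\gamma_\alpha\times\kappa,2)$ for some $\gamma_\alpha<\nu$.
Since $\cf(\nu)=\omega_1$, indecomposability yields $B\in\mathscr{U}$ and $\gamma<\nu$ such that $\gamma_\alpha\leq\gamma$ for all $\alpha\in B$.
Then $X\cap B\in V^\gamma$.
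Each $V^\gamma$ contains fewer than $\nu$ subsets of $\kappa$, as $\nu$ is a strong limit in $V$, and the claim follows.

In $V$, list $\mathscr{U}$ as $(B_\xi:\xi\in\nu)$ so that every member appears infinitely often.
Put $A_\xi=C_\xi\cap B_\xi$.
By genericity, each combination of the sets $C_\xi$ meets every member of $\mathscr{U}$.
As $A_\xi$ equals $C_\xi$ modulo $J$, no combination of the sets $A_\xi$ belongs to $J$.
By Zorn's lemma, extend $\{A_\xi:\xi\in\nu\}$ to a family $\mathcal{A}$ which is maximal among the families with no combination in $J$.
This family is independent.
Its members are distinct modulo $J$, so $|\mathcal{A}|=\nu$.

Let us check that no $X\subseteq\kappa$ splits all the combinations of $\mathcal{A}$.
By the choice of $\mathcal{A}$, there is a combination $A$ such that $A\cap X\in J$ or $A-X\in J$.
So for some $B\in\mathscr{U}$ the set $A\cap B$ is disjoint from $X$ or contained in it.
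Choose $\xi$ such that $B_\xi=B$ and $A_\xi$ is not one of the finitely many sets used in $A$.
Then $A\cap A_\xi$ is a combination contained in $A\cap B$, and $X$ does not split it.
This proves $\mathfrak{i}_\kappa\leq\nu$.

Finally, an independent family of size less than $\nu$ belongs to $V^S$ for some $S\in V$ of size less than $\nu$.
For $\xi\notin S$, the set $C_\xi$ and its complement both meet every infinite subset of $\kappa$ from $V^S$.
Each combination of the family can be partitioned in $V^S$ into $\kappa$ infinite sets, so it is split by $C_\xi$.
Therefore $\mathfrak{i}_\kappa\geq\nu$.

\hfill \qedref{thmsmall}

For an example of uncountable cofinality, let $\sigma$ be measurable and let $\kappa$ be the limit of an increasing $\sigma$-sequence of measurable cardinals above $\sigma$.
The sum of normal ultrafilters over these cardinals, along a normal ultrafilter over $\sigma$, is a uniform $\sigma$-complete ultrafilter over $\kappa$.
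It is $\aleph_1$-indecomposable, so the theorem applies.
It applies to the first singular cardinal as well.

\begin{corollary}
\label{coralephomega} Assume GCH and the existence of a supercompact cardinal. \newline
Then some generic extension satisfies
$$
\mathfrak{i}_{\aleph_\omega}=\aleph_{\omega_1}<\mathfrak{d}_{\aleph_\omega}\leq 2^{\aleph_\omega}.
$$
\end{corollary}

\par\noindent\emph{Proof}. \newline
By Ben-David and Magidor \cite{BM} we can pass to a generic extension which satisfies GCH and in which $\aleph_{\omega+1}$ carries a uniform ultrafilter that is $\aleph_n$-indecomposable for all $0<n<\omega$.
Call this model $V$.
The ultrafilter is not countably complete, so it is $\aleph_0$-decomposable.
Usuba \cite[Theorem 1.4]{Us} proved that for singular $\kappa$, an ultrafilter which is both $\kappa^+$-decomposable and $\cf(\kappa)$-decomposable is $\kappa$-decomposable.
Hence our ultrafilter maps to a uniform ultrafilter over $\aleph_\omega$, and the image is still $\aleph_1$-indecomposable.
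Apply Theorem \ref{thmsmall} with $\kappa=\aleph_\omega$ and $\nu=\aleph_{\omega_1}$, keeping the notation of its proof.

It remains to show that no family $\{f_\gamma:\gamma\in\nu\}\subseteq{}^\kappa\kappa$ in $V[c]$ is dominating.
Fix in $V$ a partition $(P_\iota:\iota\in\omega_1)$ of $\kappa$ into sets of size $\kappa$, and a bijection $b:\kappa\times\omega\rightarrow\kappa$.
For each $\iota\in\omega_1$ there is $S_\iota\in V$ of size less than $\nu$ such that $f_\gamma\in V^{S_\iota}$ for all $\gamma<\aleph_\iota$.
Pick $\xi_\iota\in\nu-S_\iota$.
For $\alpha\in P_\iota$ let $g(\alpha)=\aleph_n$, where $n$ is least such that $b(\alpha,n)\in C_{\xi_\iota}$.

Given $\gamma\in\nu$, choose $\iota$ with $\gamma<\aleph_\iota$.
The set $C_{\xi_\iota}$ is generic over $V^{S_\iota}$, so every infinite subset of $P_\iota$ from $V$ contains a point $\alpha$ with $g(\alpha)>f_\gamma(\alpha)$.
There are $\kappa$ pairwise disjoint such subsets, so $g$ exceeds $f_\gamma$ at $\kappa$ points.

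\hfill \qedref{coralephomega}

\section{Open problems}

Our two theorems leave an intermediate case untouched.
In the models of the third section the value $2^\mu$ is attained already at $\aleph_1$, whereas in the second section all smaller powers lie below $\mu$.

\begin{question}
\label{qweak} Suppose that $\mu$ is singular and $2^\theta<2^\mu$ for every $\theta<\mu$. \newline
Must $\mathfrak{i}_\mu=2^\mu$?
\end{question}

The small value produced by Theorem \ref{thmsmall} is a singular cardinal, and the construction needs an indecomposable ultrafilter.
We do not know whether either feature is essential.

\begin{question}
\label{qsmall} Small values at singular cardinals.
\begin{enumerate}
\item [$(\aleph)$] Can one force $\mathfrak{i}_{\aleph_\omega}=\aleph_{\omega+1}<2^{\aleph_\omega}$?
\item [$(\beth)$] Does $\mathfrak{i}_\mu<2^\mu$ at a singular cardinal $\mu$ have large cardinal strength?
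\end{enumerate}
\end{question}

Theorem \ref{thmmain} also computes the independence number at the successor of a strong limit singular cardinal $\mu$, provided that $2^{\mu^+}=2^\mu$.

\begin{question}
\label{qsucc} Is $\mathfrak{i}_{\mu^+}=2^{\mu^+}$ for every strong limit singular cardinal $\mu$?
\end{question}

\end{document}
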